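\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\intr}{int}

\title{A Short Proof of Generic Structural Stability for Riemann Solutions to $2\times2$ Systems of Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, finite-dimensional proof of the generic structural stability theorem of Tan and Bertozzi. The theorem says that, for almost every pair of left and right states, a unique double-wave Riemann solution of a $2\times2$ system remains unique and keeps its type under small perturbations of the states and small $C^2$ perturbations of the flux. We solve the wave equations backwards, for the two given states in terms of the intermediate state and two wave parameters. Outside an explicit null set this produces $C^1$ maps from $\R^4$ to $\R^4$, and genericity follows from the equal-dimensional case of Sard's theorem. Stability then follows from compactness and the contraction principle. Only strict hyperbolicity and genuine nonlinearity are assumed. The graph condition and the regular manifold assumption of the original theorem are not needed.
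\end{abstract}

\section{Introduction}

The subject of this paper is the Riemann problem for two conservation laws in one space dimension, with waves of arbitrary strength. A solution made of two waves is structurally stable if a small change in the flux and the data moves the intermediate state only slightly, preserves the kind of each wave, and creates no second solution. The question arises whenever the flux is known only approximately. Tan and Bertozzi \cite[Theorem 3.8]{TB} showed that structural stability holds for almost every choice of data. Our aim is a simpler proof of their theorem.

Among earlier works, Lax \cite{Lax} solved the Riemann problem for nearby states by composing parametrized wave curves. Schecter, Marchesin, and Plohr \cite{SMP} studied large solutions as zeros of a system of equations in the states and the wave speeds, and proved structural stability under nondegeneracy conditions on the given solution. Such systems also appear in \cite{LS}, and the simplest failures of nondegeneracy are classified in \cite{SPM}.

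The works closest to ours are \cite{TB} and its extension \cite{TB2} to $n\times n$ systems. The proof in \cite{TB} establishes Fr\'echet differentiability of the wave curves with respect to the flux and applies the implicit function theorem in a Banach space. It obtains genericity from a foliated version of Thom's parametric transversality theorem, which is proved for the purpose and is applied under a regular manifold assumption on the Hugoniot loci. The sequel \cite{TB2} carries the wave speeds as unknowns and removes a graph condition imposed in \cite{TB}. It keeps the Banach space argument, the foliated transversality theorem, and the regular manifold assumption. The proof below uses none of these three.

We consider the problem
\begin{equation}\label{eq:system}
w_t+f(w)_x=0,\qquad
w(x,0)=\begin{cases}a,&x<0,\\ b,&x>0,\end{cases}
\end{equation}
where $U\subset\R^2$ is open, $f\in C^2(U;\R^2)$, and $a,b\in U$. The assumptions on the flux are the following.
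\begin{enumerate}[(i)]
\item \textbf{Strict hyperbolicity.} At every $w\in U$, the matrix $Df(w)$ has real eigenvalues $\lambda_1(w)<\lambda_2(w)$.
\item \textbf{Genuine nonlinearity.} For $k=1,2$, a right eigenvector $r_k$ belonging to $\lambda_k$ satisfies $\nabla\lambda_k\cdot r_k\ne0$ throughout $U$.
\end{enumerate}
These are the first two of the four assumptions in \cite{TB}. The main result is Theorem~\ref{thm:main}.

The idea is as follows. Two waves are described by four equations relating $(a,b)\in\R^4$ to $z=(m,s_1,s_2)\in\R^4$, where $m$ is the intermediate state and $s_1,s_2$ are wave parameters. Solving for $z$ is the Riemann problem. Solving for $(a,b)$ is easy: it can be done locally unless a shock travels at a characteristic speed of $a$ or $b$. For a fixed outer state, genuine nonlinearity leaves only countably many $m$ for which this happens, so these cases affect a null set of data. In all other cases $(a,b)=P(z)$ for a $C^1$ map $P$, and the remaining bad data are critical values of $P$ or images of hypersurfaces.

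The system of equations in $z$ is taken from \cite{SMP,LS,TB2}. Applying Sard's theorem to the projection of a solution set onto its parameters is the standard mechanism behind parametric transversality \cite{Hirsch}, and our division into a stability theorem and a genericity theorem follows \cite{TB}. What we add is the treatment of characteristic shocks in Section~\ref{sec:generic}, which replaces the regular manifold assumption, and a stability argument that never differentiates with respect to the flux.

The plan is as follows. Section~\ref{sec:prelim} writes down the wave equations and Section~\ref{sec:main} states the theorems. Stability is proved in Section~\ref{sec:stable} and genericity in Section~\ref{sec:generic}. Section~\ref{sec:psystem} treats the p-system, and Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

By (i), the eigenvalues and eigenlines of $Df$ are $C^1$. By (ii), the normalization $|r_k|=1$, $\nabla\lambda_k\cdot r_k>0$ therefore defines a $C^1$ vector field $r_k$ on $U$. A \emph{null set} is a set of Lebesgue measure zero.

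\subsection{Shocks}
A jump of speed $s$ between $w$ and $m$ satisfies the Rankine--Hugoniot condition when
\begin{equation}\label{eq:RH}
E^S_k(w,m,s):=f(m)-f(w)-s(m-w)=0.
\end{equation}
(The index $k$ plays no role here and is kept for uniform notation.) The \textbf{Hugoniot locus} $\cH(w)$ is the set of $m$ for which \eqref{eq:RH} holds with some $s$. Note that $m\in\cH(w)$ if and only if $w\in\cH(m)$. The jump is \textbf{sonic} at one of its two states if $s$ is an eigenvalue of $Df$ at that state.

\subsection{Rarefactions}
Let $\varphi_k^s$ be the flow of $r_k$. It is $C^1$ jointly in $s$ and the initial point, on an open domain, and $\lambda_k$ increases strictly along it. The \textbf{rarefaction curve} $\cR_k(w)$ is the orbit of $w$. It consists of the $m$ for which
\begin{equation}\label{eq:rare}
E^R_k(w,m,s):=m-\varphi_k^s(w)=0
\end{equation}
holds with some $s$.

\subsection{Entropy solutions}
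For each of the four \textbf{types} $(X,Y)\in\{S,R\}^2$, set
\begin{equation}\label{eq:Phi}
\Phi(a,b,z):=\begin{pmatrix}E_1^X(a,m,s_1)\\ E_2^Y(b,m,s_2)\end{pmatrix},
\qquad z=(m,s_1,s_2).
\end{equation}
This is a $C^1$ map from an open subset of $\R^4\times\R^4$ to $\R^4$. A zero $z$ of $\Phi(a,b,\cdot)$, together with its type, is a \textbf{connection} from $a$ to $b$. The states $m$ of the connections are thus the points where $\cH(a)$ or $\cR_1(a)$ meets $\cH(b)$ or $\cR_2(b)$. A connection \textbf{lies in} a set if that set contains $a$, $m$, $b$, and the rarefaction arcs of the connection. It is \textbf{admissible} if it satisfies the two applicable entries of Table~\ref{tab:adm}. For shocks these are the Lax entropy conditions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
& Shock ($S$) & Rarefaction ($R$)\\ \hline
First wave & $\lambda_1(m)<s_1<\lambda_1(a)$ and $s_1<\lambda_2(m)$ & $s_1>0$\\ \hline
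Second wave & $\lambda_2(b)<s_2<\lambda_2(m)$ and $s_2>\lambda_1(m)$ & $s_2<0$\\ \hline
\end{tabular}
\caption{Admissibility of a connection.}\label{tab:adm}
\end{table}

The admissible connections are the \textbf{double-wave entropy solutions} of \eqref{eq:system} in the sense of \cite{TB}. Such a solution is determined by its intermediate state $m$: the signs of $\lambda_1(m)-\lambda_1(a)$ and $\lambda_2(m)-\lambda_2(b)$ give the type, and then \eqref{eq:RH} and \eqref{eq:rare} give $s_1$ and $s_2$. A solution with at most one wave yields a connection with $m\in\{a,b\}$, by adding a rarefaction with parameter $0$.

\section{Main Theorems}\label{sec:main}

Let $K\subset U$ be compact. A perturbed flux is a map that is $C^2$ on some neighborhood of $K$, and $\|\cdot\|_{C^2(K)}$ is the maximum over $K$ of the derivatives of order at most two. No regularity of $\partial K$ is assumed.

\begin{definition}\label{def:trans}
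Problem \eqref{eq:system} has the \textbf{transversality property on $K$} if only finitely many connections lie in $K$ and, for each of them, the two loci are $C^1$ curves near $m$ that cross transversally at $m$.
\end{definition}

As in \cite{TB}, this concerns all intersections of the full loci, admissible or not.

\begin{definition}\label{def:regular}
A connection from $a$ to $b$ is \textbf{nondegenerate} if
\begin{enumerate}[(N1)]
\item $m\notin\{a,b\}$;
\item each of its jumps is sonic at neither of its two states;
\item $\det D_z\Phi(a,b,z)\ne0$.
\end{enumerate}
The pair $(a,b)$ is \textbf{regular} if all of its connections, of all four types, are nondegenerate.
\end{definition}

\begin{theorem}[Structural Stability at Regular Pairs]\label{thm:stable}
Assume (i) and (ii). Let $(a,b)$ be regular and let $K\subset U$ be compact. Suppose that exactly one double-wave entropy solution $z^*=(m^*,s_1^*,s_2^*)$ lies in $K$, and that it lies in $\intr K$. Then for every $\varepsilon_2>0$ there is $\varepsilon_1>0$ such that, whenever
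\[
\|\tilde f-f\|_{C^2(K)}+|\tilde a-a|+|\tilde b-b|<\varepsilon_1,
\]
the Riemann problem with flux $\tilde f$ and states $\tilde a,\tilde b$ has the following properties.
\begin{enumerate}[(A)]
\item It has a double-wave entropy solution of the same type as $z^*$, lying in $\intr K$, whose intermediate state satisfies $|\tilde m-m^*|<\varepsilon_2$.
\item It has the transversality property on $K$.
\item No other entropy solution lies in $K$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Regular Pairs are Generic]\label{thm:generic}
Under (i) and (ii), almost every $(a,b)\in U^2$ is regular.
\end{theorem}

The two theorems together give the main result.

\begin{theorem}[Generic Structural Stability]\label{thm:main}
Under (i) and (ii), the following holds for almost every $(a,b)\in U^2$. If \eqref{eq:system} has a unique double-wave entropy solution, and $K\subset U$ is any compact set in whose interior this solution lies, then the conclusion of Theorem~\ref{thm:stable} holds.
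\end{theorem}

\begin{remark}[Comparison with \cite{TB}]
Theorem~\ref{thm:main} is \cite[Theorem 3.8]{TB} with two assumptions removed. We comment on three details.
\begin{enumerate}[1.]
\item In \cite{TB}, the set $K$ has $a$, $b$, and $m^*$ in its interior, and rarefaction curves are stopped when they first reach $\partial K$. A solution of the problem so restricted lies in $\intr K$, as we require. Some such convention is needed because the perturbation is controlled only on $K$. If the flux is instead left unchanged outside $K$, one can first enlarge $K$ to contain the rarefaction arcs in its interior.
\item The stability theorem \cite[Theorem 3.3]{TB} assumes only transversality, while Theorem~\ref{thm:stable} assumes regularity, which is stronger. We use the extra conditions to ensure that an inadmissible connection stays inadmissible. This is not automatic when an inequality in Table~\ref{tab:adm} is an equality. By Theorem~\ref{thm:generic}, it costs nothing in the main theorem.
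\item One may wish to add the ordering $s_1<s_2$ to the admissibility of a double shock. The proof is unchanged, because equality cannot occur at a regular pair: it would give $b\in\cH(a)$, and hence a connection with $m=b$.
\end{enumerate}
\end{remark}

We close the section by relating (N3) to transversality. Write $w_1=a$ and $w_2=b$. At a connection,
\begin{equation}\label{eq:matrix}
D_z\Phi=\begin{pmatrix}A_1&-e_1&0\\ A_2&0&-e_2\end{pmatrix},\qquad
(A_i,e_i)=\begin{cases}(Df(m)-s_iI,\ m-w_i)&\text{for }S,\\ (I,\ r_i(m))&\text{for }R.\end{cases}
\end{equation}

\begin{lemma}\label{lem:trans}
At a nondegenerate connection, the two loci are $C^1$ curves near $m$ and cross transversally at $m$.
\end{lemma}

\begin{proof}
By (N1) and (N2), $A_i$ is invertible and $e_i\neq0$. The implicit function theorem solves the $i$-th equation for $m$ in terms of $s_i$, giving an arc with tangent $A_i^{-1}e_i\ne0$. This arc is the whole locus near $m$, since $s_i$ depends continuously on the point of the locus (by \eqref{eq:RH}, or by the monotonicity of $\lambda_i$ along the flow). If the tangents were parallel, say $v=\sigma_1A_1^{-1}e_1=\sigma_2A_2^{-1}e_2\neq0$, then $(v,\sigma_1,\sigma_2)$ would lie in the kernel of \eqref{eq:matrix}, contrary to (N3).
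\end{proof}

\section{Compactness of Connections and Proof of Theorem \ref{thm:stable}}\label{sec:stable}

Consider any sequence of problems with $\|f_n-f\|_{C^2(K)}\to0$ and $(a_n,b_n)\to(a,b)$, where $a,b\in\intr K$. For large $n$, the flux $f_n$ satisfies (i) and (ii) on a neighborhood of $K$. Moreover, $\lambda_{k,n}\to\lambda_k$, $\nabla\lambda_{k,n}\to\nabla\lambda_k$, and $r_{k,n}\to r_k$ uniformly on $K$. In particular, $\nabla\lambda_{k,n}\cdot r_{k,n}\ge c>0$ on $K$ with $c$ independent of $n$. The speed of a jump between equal states is arbitrary, and in this section we take it to be $0$.

\begin{lemma}\label{lem:compact}
Let $z_n$ be a connection of the $n$-th problem lying in $K$. Then a subsequence has constant type and converges to a connection of that type for $(f,a,b)$, lying in $K$.
\end{lemma}

\begin{proof}
We may assume that the type is constant and that $m_n\to m\in K$. We treat the first wave; the second is identical.

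Suppose it is a jump. Then $|f_n(m_n)-f_n(a_n)|\le C|m_n-a_n|$ with $C$ independent of $n$. This follows from the mean value inequality when $m_n$ is in a fixed ball about $a$ contained in $K$, and from the boundedness of $f_n$ on $K$ otherwise. Hence $|s_{1,n}|\le C$, and we pass to the limit in \eqref{eq:RH} along a subsequence.

Suppose it is a rarefaction. Along its arc, $\lambda_{1,n}$ is uniformly bounded and changes at rate at least $c$. So $s_{1,n}$ is bounded, and we may assume $s_{1,n}\to s_1$. Parametrized by $[0,1]$, the arcs lie in $K$ and solve $\gamma_n'=s_{1,n}\,r_{1,n}(\gamma_n)$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a solution of $\gamma'=s_1r_1(\gamma)$ that runs from $a$ to $m$ in $K$. Thus $m=\varphi_1^{s_1}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
It suffices to prove (A), (B), and (C) for all large $n$ along an arbitrary sequence as above.

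\medskip
\noindent\underline{(A) Persistence of Existence.}
Let $\Psi=\Phi(a,b,\cdot)$ for the type of $z^*$, and let $\Psi_n$ be the corresponding map for the $n$-th problem. We claim that $\Psi_n\to\Psi$ in $C^1$ on a small closed ball $B$ centered at $z^*$. For a shock component this is clear, since $m^*\in\intr K$. For a rarefaction component, say the first, let $\Lambda$ be a Lipschitz constant of $r_1$ on $K$. Gronwall's inequality gives
\[
|\varphi_{1,n}^s(a_n)-\varphi_1^s(a)|\le\Big(|a_n-a|+|s|\max_K|r_{1,n}-r_1|\Big)e^{\Lambda|s|}
\]
as long as both arcs remain in $K$. The arc of $z^*$ lies in $\intr K$. Hence, for $s$ in a neighborhood of $[0,s_1^*]$, the perturbed arcs stay in $\intr K$ for large $n$ and converge uniformly. So do their $s$-derivatives $r_{1,n}(\varphi_{1,n}^s(a_n))$. The $m$-derivative of the component is $I$, and the claim follows.

By (N3), $L=D\Psi(z^*)$ is invertible. Shrink $B$ so that $\|I-L^{-1}D\Psi\|\le\frac14$ on $B$. For large $n$, the map $z\mapsto z-L^{-1}\Psi_n(z)$ has Lipschitz constant at most $\frac12$ on $B$, and it moves the center $z^*$ by $o(1)$. It is therefore a contraction of $B$ into itself. Thus $\Psi_n$ has exactly one zero $z_n^*$ in $B$, and $z_n^*\to z^*$. This connection lies in $\intr K$, and it is admissible for large $n$ because the inequalities in Table~\ref{tab:adm} are strict.

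\medskip
\noindent\underline{(B) Persistence of Transversality.}
Suppose that, for infinitely many $n$, a degenerate connection of the $n$-th problem lies in $K$. By Lemma~\ref{lem:compact}, a subsequence converges to a connection from $a$ to $b$. Each failure of (N1), (N2), or (N3) is an equality between quantities that converge; for (N3), see \eqref{eq:matrix}. The limit is thus degenerate, which contradicts the regularity of $(a,b)$.

So for large $n$ every connection in $K$ is nondegenerate, and Lemma~\ref{lem:trans} gives transversality. Fix such an $n$ and a type. The connections in $K$ are isolated, by (N3) and the inverse function theorem. They form a compact set, by Lemma~\ref{lem:compact} applied to the constant sequence of problems $(f_n,a_n,b_n)$. Hence there are finitely many.

\medskip
\noindent\underline{(C) Persistence of Uniqueness.}
We have just seen that, for large $n$, all connections in $K$ satisfy (N1). This rules out solutions with fewer than two waves. Suppose that, for infinitely many $n$, an admissible connection $z_n$ other than $z_n^*$ lies in $K$. By Lemma~\ref{lem:compact}, a subsequence of constant type converges to a connection $z$ from $a$ to $b$ lying in $K$. It satisfies the inequalities of Table~\ref{tab:adm} in their non-strict form. By (N1) and (N2), none of them is an equality. So $z$ is admissible, and by hypothesis it is $z^*$, with the same type. Then $z_n$ is a zero of $\Psi_n$ in $B$ for large $n$, so $z_n=z_n^*$. This is a contradiction.
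\end{proof}

\section{Sard's Theorem and Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We recall two textbook facts; see \cite[Lemma 7.25]{Rudin} for the first, and \cite{Sard} or \cite[Theorem 3-14]{Spivak} for the second.

\begin{theorem}\label{thm:sard}
Let $V\subset\R^d$ be open and let $P:V\to\R^d$ be $C^1$. Then $P$ maps null sets to null sets, and $P(\{\det DP=0\})$ is null.
\end{theorem}

The next lemma takes the place of the regular manifold assumption.

\begin{lemma}\label{lem:small}
Assume (i) and (ii), and let $w\in U$.
\begin{enumerate}[(a)]
\item For each $s\in\R$, the set $J(w,s)=\{m\in U:f(m)-f(w)=s(m-w)\}$ is countable.
\item The locus $\cH(w)$ is null in $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m\in J(w,s)$. If $s$ is not an eigenvalue of $Df(m)$, then $f-s\,\mathrm{id}$ is injective near $m$, so $m$ is isolated in $J(w,s)$. If $s=\lambda_k(m)$, then the kernel of $Df(m)-sI$ is spanned by $r_k(m)$, and $\nabla\lambda_k\cdot r_k\ne0$. Hence the map $(f-s\,\mathrm{id},\lambda_k):U\to\R^3$ is an immersion at $m$, and $m$ is isolated in $J(w,s)\cap\{\lambda_k=s\}$. So $J(w,s)$ is a union of three discrete sets.

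(b) Let $m\in\cH(w)\setminus\{w\}$, with speed $s$. If $s$ is not an eigenvalue of $Df(m)$, then $\cH(w)$ is a $C^1$ arc near $m$, as in the proof of Lemma~\ref{lem:trans}. Otherwise, for some $k$, the point $m$ is a zero of the $C^1$ map
\[
g_k(y)=f(y)-f(w)-\lambda_k(y)(y-w).
\]
Since $Dg_k(m)\,r_k(m)=-(\nabla\lambda_k\cdot r_k)(m)\,(m-w)\ne0$, one component of $g_k$ has nonzero gradient at $m$, and the zeros of $g_k$ near $m$ lie on a $C^1$ arc. Therefore countably many $C^1$ arcs cover $\cH(w)\setminus\{w\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix one of the four types. We show that the pairs having a degenerate connection of this type form a null set.

\medskip
\noindent\underline{Degeneracy at the Given States.}
Put $J(a)=J(a,\lambda_1(a))\cup J(a,\lambda_2(a))$. This set contains $a$, and it contains every state joined to $a$ by a jump that is sonic at $a$. Let $N_1$ be the set of pairs $(a,b)$ having a connection with $m\in J(a)$. It is the projection of a relatively closed subset of the open domain of $\Phi$, so it is $\sigma$-compact and hence measurable. For fixed $a$, its section is contained in
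\[
\bigcup_{m\in J(a)}\big(\cH(m)\cup\cR_2(m)\big).
\]
By Lemma~\ref{lem:small}, this is a countable union of null sets. By Fubini's theorem, $N_1$ is null. In the same way, the set $N_2$ of pairs having a connection with $m\in J(b)$ is null.

\medskip
\noindent\underline{The Remaining Degeneracies.}
Let $z$ be a connection of a pair $(a,b)\notin N_1\cup N_2$. Then (N1) holds, and no jump is sonic at its outer state. The matrix $D_{(a,b)}\Phi$ is block diagonal, with $i$-th block $s_iI-Df(w_i)$ for a jump and $-D\varphi_i^{s_i}(w_i)$ for a rarefaction. It is therefore invertible. By the implicit function theorem, the set $\{\Phi=0\}$ near $(a,b,z)$ is the graph
\[
(a,b)=P(z)
\]
of a $C^1$ map $P$ from an open subset of $\R^4$ to $\R^4$. Countably many of these graphs cover all such triples $(a,b,z)$, so it is enough to consider one of them.

Differentiating $\Phi(P(z),z)=0$ gives $D_z\Phi=-D_{(a,b)}\Phi\;DP$. Thus (N3) can fail only where $\det DP(z)=0$. Condition (N2) can fail only through a jump that is sonic at $m$, which puts $z$ on one of the four hypersurfaces $s_i=\lambda_k(m)$. These are null in $\R^4$. By Theorem~\ref{thm:sard}, $P$ maps both exceptional sets to null sets.
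\end{proof}

\section{Application to the p-system}\label{sec:psystem}

For the p-system, $f(u,v)=(p(v),-u)$ on $U=\R\times(0,\infty)$, with $p\in C^2(0,\infty)$. If $p'<0$, the eigenvalues are $\lambda=\pm\sqrt{-p'(v)}$, with eigenvectors $(-\lambda,1)$. Since
\[
\nabla\lambda\cdot(-\lambda,1)=-\frac{p''(v)}{2\lambda},
\]
assumption (ii) holds if also $p''>0$. This recovers the application in \cite{TB} with no computation of Hugoniot loci. For almost every choice of data, a unique double-wave solution keeps its type when the pressure law is replaced by a sufficiently accurate $C^2$ approximation and the states are subject to small errors.

\section{Conclusions and Future Work}\label{sec:conclusion}

Generic structural stability for $2\times2$ systems follows from strict hyperbolicity and genuine nonlinearity alone, by a finite-dimensional argument. The exceptional set depends on the flux but not on $K$, and outside it every intersection of the wave loci is transverse and free of sonic jumps.

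The passage from $z$ to $(a,b)$ is possible at any jump that is not sonic at its outer state, and in particular at any Lax shock. It would be interesting to see how far this simplifies the $n\times n$ theory of \cite{TB2}. Without genuine nonlinearity, Lemma~\ref{lem:small} can fail and sonic shocks can persist within composite waves, so that setting needs a different argument.

\end{document}
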